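\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hrho}{\widehat\rho}
\newcommand{\hxi}{\widehat\xi}
\newcommand{\OT}{{\rm OT}}
\newcommand{\hOT}{\widehat{\rm OT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{standing}[theorem]{Standing assumption}
\numberwithin{equation}{section}

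\begin{document}

\title{A short proof of the finite-sample bounds\\ for regularized optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez-Sanz, Nutz and Stromme proved that the empirical regularized transport
cost has bias of order $n^{-1/2}$ in general and $n^{-1}$ for regular marginals, and
that in the latter case the dual potentials converge at the parametric rate, with
constants polynomial in the inverse regularization parameter. We give a short,
self-contained proof of these three results. The fast rates come from one chaining
inequality for the empirical plan, and the only probabilistic tools are a variance
computation and Chebyshev's inequality. The argument also lowers the exponents,
covers every $L^p$ penalty, and allows any compactly supported second marginal.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

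\section{Introduction}

Optimal transport compares probability measures $P,Q$ on $\R^d$ through the least
value of $\int c\,d\pi$ over the set $\Pi(P,Q)$ of their couplings. Suppose that we
only observe independent variables $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$,
with empirical measures $\hP$ and $\hQ$. Substituting these for $P,Q$ produces an
error that decays slowly in high dimension \cite{Dudley}. A convex penalty restores
parametric rates. For $\eps>0$, let
\[
 \OT_{\phi,\eps}(P,Q)=\inf_{\pi\in\Pi(P,Q),\ \pi\ll P\otimes Q}\
 \int c\,d\pi+\eps\int\phi\Bigl(\frac{d\pi}{d(P\otimes Q)}\Bigr)d(P\otimes Q).
\]
We abbreviate this value by $\OT_{\phi,\eps}$ and write $\hOT_{\phi,\eps}$ for
$\OT_{\phi,\eps}(\hP,\hQ)$. The dual problem is to maximize
\begin{equation}\label{eq:dual}
 \Phi(f,g)=\int\Bigl\{f\oplus g-\eps\,\psi\Bigl(\frac{f\oplus g-c}{\eps}\Bigr)\Bigr\}\,d(P\otimes Q)
\end{equation}
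over bounded Borel functions. Here $(f\oplus g)(x,y)=f(x)+g(y)$ and
$\psi(t)=\sup_{z\ge0}\{tz-\phi(z)\}$. Maximizers are called potentials. The main
examples are the entropic penalty $\phi_1(z)=z\log z$ \cite{Cuturi} and the $L^p$,
or Tsallis, penalties $\phi_p(z)=(z^p-1)/p$ with $p>1$.

For the entropic penalty, parametric rates go back to \cite{Genevay,Mena}. Rigollet
and Stromme \cite{RS} derived them from concavity of the dual, and Stromme
\cite{Stromme} obtained polynomial constants governed by the intrinsic dimension.
Other penalties were studied in \cite{BEZ,GEN}. Gonz\'alez-Sanz, Nutz and Stromme
\cite{GNS} then proved the quantitative bounds for general penalties that concern us
here. A deterministic counterpart of their curvature estimate, for $p=2$, is in
\cite{GNR}. More recently, Belomestny \cite{Bel} bounded the uniform error of
entropic potentials, with polynomial constants under an additional stability
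hypothesis.

\subsection{Summary of contributions}

We prove the three main theorems of \cite{GNS}, the last two in a stronger form.
Throughout, $P$ and $Q$ have compact supports $\Omega$ and $\Omega'$, the sample size
$n\ge1$ is arbitrary, and $\eps\in(0,1]$. Constants hidden in $\lesssim$ do not depend
on $n$, $\eps$ or the sample. We write $\dim_M$ for the upper Minkowski dimension and
set
\[
 \theta_p(\alpha)=\frac{\alpha}{1+(p-1)\alpha}.
\]

\begin{theorem}[Slow rate]\label{th:slow}
Let $c$ be Lipschitz, $p\in[1,\infty)$ and $\alpha>\min(\dim_M\Omega,\dim_M\Omega')$.
Then
\[
 0\le\EE[\hOT_{\phi_p,\eps}]-\OT_{\phi_p,\eps}\lesssim\frac{\eps^{-\theta_p(\alpha)/2}}{\sqrt n}.
\]
\end{theorem}

\begin{theorem}[Fast rate]\label{th:fast}
Let $c$ be Lipschitz and $p\in[1,\infty)$. Suppose that $\Omega$ is convex and that
$P$ has a density bounded away from zero on $\Omega$. Then
\[
 0\le\EE[\hOT_{\phi_p,\eps}]-\OT_{\phi_p,\eps}\lesssim\frac{\eps^{-(d+1+\theta_p(d))}}{n}.
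\]
\end{theorem}

\begin{theorem}[Rate for potentials]\label{th:pot}
Under the hypotheses of Theorem~\ref{th:fast}, the population potentials $(f,g)$ and
the empirical potentials $(\widehat f,\widehat g)$ satisfy
\[
 \EE\Bigl[\bigl\|(\widehat f-f)\oplus(\widehat g-g)\bigr\|^2_{L^2(\hP\otimes\hQ)}\Bigr]
 \lesssim\frac{\eps^{-(2d+2+\theta_p(d))}}{n}.
\]
\end{theorem}

Theorems~1.2 and~1.3 of \cite{GNS} have $3d+2$ and $6d+4$ in place of $d+1$ and
$2d+2$. They also require $p\le2$, and that both marginals have convex support and a
density bounded above and below. Their versions for general penalties
\cite[Theorems~4.5 and~4.8]{GNS} follow from our argument too; see
Remark~\ref{rk:compare}. We do not revisit the variance bound, the central limit
theorem or the estimation of the unregularized cost in \cite{GNS}.

\subsection{Proof strategies}

Let $H=(\widehat f-f)\oplus(\widehat g-g)$, let $\rho$ and $\hrho$ be the densities of
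the population and empirical plans, and take norms and inner products in
$L^2(\hP\otimes\hQ)$. Concavity bounds the bias by $\EE\langle\hrho-\rho,H\rangle$, and
\[
 \langle\hrho-\rho,H\rangle\le R\,\|H\|,\qquad \EE[R^2]=\frac2n\,{\rm Var}_{P\otimes Q}[\rho].
\]
Since $H$ is bounded, an estimate on the variance of $\rho$ gives the slow rate. This
part is the argument of \cite{RS,Stromme,GNS}, which we only streamline.

The new part is the proof of the fast rates. In \cite{GNS}, the dual is expanded to
second order and its Hessian is compared with a random graph Laplacian. That
Laplacian is transferred to the continuum by an $\infty$-Wasserstein matching theorem
and bounded by a nonlocal Poincar\'e inequality from \cite{GNR}. An eigenvector
analysis then brings in the second potential, and Vapnik--Chervonenkis theory controls
the random constants. We replace all of these steps by
\[
 \eps^{d+1}\|H\|^2\ \lesssim\ \langle\hrho,H^2\rangle\ \lesssim\ \langle\hrho-\rho,H\rangle .
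\]
Together with the previous display, this yields $\|H\|\lesssim\eps^{-d-1}R$.

The second inequality holds pointwise, by the explicit form of $\psi'$. For the
first, write $H=u\oplus v$ and let $G(x)^2$ be the conditional mean of $H^2$ given $x$
under the empirical plan. The conditional laws at two points within distance of order
$\eps$ share a fixed fraction of their mass, so
\[
 |u(x)-u(x')|\lesssim G(x)+G(x').
\]
We add these inequalities along a chain that uses, in each ball of a fixed packing,
the sample point where $G$ is smallest. This only requires each ball to receive half
of its expected share of the $X_i$. Nothing is required of $\hQ$, because the marginals
of the empirical plan are exact.

That Lipschitz continuity ties together nearby points is also the source of curvature
in \cite{Stromme,GNR,GNS}. The devices we use to exploit it are classical: overlap of
nearby transition kernels \cite{LS}, pointwise inequalities of Haj\l asz type
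\cite{Haj}, and the path method for Poincar\'e inequalities \cite{DS}. No result from
these papers is assumed below.

\paragraph{Organization of the paper}
Section~\ref{se:prelim} fixes the setting. Section~\ref{se:cost} treats the slow rate
and Section~\ref{se:fast} the fast rates. The proofs for these three sections are in
Appendices~\ref{ap:prelim}, \ref{ap:cost} and~\ref{ap:fast}, respectively.

\section{Preliminaries}\label{se:prelim}

\begin{standing}[Regularization]
The function $\phi:[0,\infty)\to\R$ is continuous, strictly convex and superlinear.
Its conjugate $\psi$ is $\mathcal C^1$ with $\psi'(t)\to\infty$ as $t\to\infty$. There are
$t_\psi,\delta>0$ such that $\psi'(t_\psi)=1$ and $\psi'$ is strictly increasing on
$[t_\psi-\delta,\infty)$.
\end{standing}

Note that $\psi'$ is nonnegative and nondecreasing. For $\phi_p$ we have $t_\psi=1$ and
\[
 \psi'(t)=e^{t-1}\quad(p=1),\qquad\quad \psi'(t)=t_+^{\,s},\quad s:=\tfrac1{p-1}\quad(p>1).
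\]

\begin{standing}[Cost]
The cost $c:\Omega\times\Omega'\to\R$ is bounded and Borel, and $c(\cdot,y)$ is
$L$-Lipschitz for every $y$, where $L>0$.
\end{standing}

We write $D$ for the diameter of $\Omega$ and $\BB_r(x)$ for the open Euclidean ball.
The following facts are standard (compare \cite{BEZ,GEN,GNS}); a proof is included for
completeness.

\begin{proposition}[Duality]\label{pr:dual}
Let $\mu,\nu$ be probability measures on $\Omega,\Omega'$. The dual problem
\eqref{eq:dual} for $(\mu,\nu)$ has a maximizer, and its value is
$\OT_{\phi,\eps}(\mu,\nu)$. Every maximizer has a version $(f,g)$ such that
$\xi=(f\oplus g-c)/\eps$ and $\rho=\psi'(\xi)$ have the following properties for all
$x\in\Omega$ and $y\in\Omega'$.
\begin{enumerate}
\item[(i)] $\int\rho(x,\cdot)\,d\nu=1$ and $\int\rho(\cdot,y)\,d\mu=1$.
\item[(ii)] $\xi(\cdot,y)$ is $(2L/\eps)$-Lipschitz. So is $\xi(x,\cdot)$, if $c$ is
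$L$-Lipschitz in its second variable.
\item[(iii)] $\xi(x,\cdot)$ takes a value $\ge t_\psi$ on the support of $\nu$, and
$\xi(\cdot,y)$ does so on the support of $\mu$. Moreover, $|\xi-t_\psi|\le2LD/\eps$.
\end{enumerate}
\end{proposition}

From now on $f,g,\xi,\rho,\Phi$ refer to $(P,Q)$, and hats denote the same objects for
$(\hP,\hQ)$. Any measurable choice of empirical potentials is allowed. We put
\begin{equation}\label{eq:H}
 V={\rm Var}_{P\otimes Q}[\rho],\qquad
 H=(\widehat f-f)\oplus(\widehat g-g)=\eps(\hxi-\xi),\qquad\text{so that } |H|\le4LD .
\end{equation}
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\hP\otimes\hQ)$. In any
sum $u\oplus v$ we may shift a constant from $u$ to $v$ so that $\int u\,d\hP=0$. We
always do so, and then $\|u\oplus v\|^2=\|u\|^2+\|v\|^2$.

\section{Statistical complexity of the cost}\label{se:cost}

Both the slow and the fast rate start from the next estimate, which is essentially
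\cite[Proposition~3.1]{GNS}.

\begin{proposition}[Bias bound]\label{pr:bias}
There is a random variable $R\ge0$ with $\EE[R^2]=2V/n$ such that
\begin{equation}\label{eq:basic}
 0\le\hOT_{\phi,\eps}-\widehat\Phi(f,g)\le\langle\hrho-\rho,H\rangle\le R\,\|H\|.
\end{equation}
Consequently,
\begin{equation}\label{eq:bias}
 0\le\EE[\hOT_{\phi,\eps}]-\OT_{\phi,\eps}\le\Bigl(\frac{2V}{n}\,\EE\|H\|^2\Bigr)^{1/2}.
\end{equation}
\end{proposition}

\begin{lemma}[Variance of the density]\label{le:V}
Let $\phi=\phi_p$ with $p\in[1,\infty)$. Suppose that for all $r\in(0,1]$ the set $\Omega$
can be covered by at most $Cr^{-\alpha}$ sets of diameter at most $r$. Then
$V\lesssim\eps^{-\theta_p(\alpha)}$.
\end{lemma}

The covering condition holds whenever $\alpha>\dim_M\Omega$. Thus Theorem~\ref{th:slow}
follows from \eqref{eq:H}, \eqref{eq:bias} and Lemma~\ref{le:V}, after exchanging $P$
and $Q$ if necessary.

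\section{Sample complexity of the potentials and fast bias bound}\label{se:fast}

\begin{assumption}[First marginal]\label{as:P}
There are $\ell,\lambda>0$ such that any two points of $\Omega$ are joined by a curve in
$\Omega$ of length at most $\ell$, and $P(\BB_r(x))\ge\lambda\min(r,1)^d$ for all
$x\in\Omega$ and $r>0$.
\end{assumption}

This holds under the hypotheses of Theorem~\ref{th:fast}. Indeed, segments serve as
curves, and for $r\le D$ the homothety with center $x$ and ratio $r/D$ maps $\Omega$
into $\Omega\cap\overline{\BB}_r(x)$. It also holds for densities bounded away from zero
on connected Lipschitz domains. The proofs never use that the exponent $d$ is the
ambient dimension.

\begin{theorem}[Potentials]\label{th:main}
Let Assumption~\ref{as:P} hold.
\begin{enumerate}
\item[(i)] If $\phi=\phi_p$ with $p\in[1,\infty)$, then
\[
 \EE\|H\|^2\lesssim\frac1n\bigl(\eps^{-2d-2}\,V+\eps^{-2d}\bigr).
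\]
\item[(ii)] Let $\phi$ be general, and suppose that for some $\kappa>0$ we have
$\psi'(t)-\psi'(t')\ge\kappa(t-t')$ whenever $t\ge t'\ge t_\psi-\delta$. Let $c$ be
$L$-Lipschitz in each variable, and put
$q_\eps=\inf_{y\in\Omega'}Q(\BB_{\delta\eps/(8L)}(y))>0$. Then
\[
 \EE\|H\|^2\lesssim\frac1n\bigl(\eps^{-4d-2}q_\eps^{-2}\,V+\eps^{-2d}+q_\eps^{-2}\bigr).
\]
\end{enumerate}
\end{theorem}

Inserting these estimates in \eqref{eq:bias} gives the fast rate.

\begin{corollary}[Fast bias bound]\label{co:fast}
In either case of Theorem~\ref{th:main}, the squared bias of $\hOT_{\phi,\eps}$ is at
most a constant times $V/n$ times the corresponding right-hand side.
\end{corollary}

Under Assumption~\ref{as:P}, the covering condition of Lemma~\ref{le:V} holds with
$\alpha=d$ (apply Lemma~\ref{le:balls} with $\sigma=r/6$). Hence
$V\lesssim\eps^{-\theta_p(d)}$ for $\phi=\phi_p$. Case~(i) of Theorem~\ref{th:main} and of
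Corollary~\ref{co:fast} now gives Theorems~\ref{th:pot} and~\ref{th:fast}, respectively.

\begin{remark}[Comparison for general penalties]\label{rk:compare}
Theorems~4.5 and~4.8 of \cite{GNS} assume that $\psi''$ is nondecreasing with
$\kappa:=\psi''(t_\psi-\delta)>0$, and that $P$ has a density bounded above and below
on a convex set. So case~(ii) applies. Up to constants, their bounds are at least
\[
 \frac1n\bigl(\beta^{-2}V+\eps^{-2d}+q_\eps^{-2}\bigr)
\]
for the potentials, and $V/n$ times this for the squared bias. By its definition
there, $\beta\lesssim\eps^{2d+2}q_\eps/\gamma^2$, where $\gamma$ is an almost sure upper
bound for the averages $\frac1n\sum_i\psi''(\hxi(X_i,Y_j)+\delta/4)$. With positive
probability all the $X_i$ lie in one set of diameter $\delta\eps/(2L)$, and then
$\hxi(X_i,Y_j)\ge t_\psi-\delta$ for all $i,j$ by Proposition~\ref{pr:dual}. Thus
$\gamma\ge\kappa$, and $\beta^{-2}\gtrsim\eps^{-4d-4}q_\eps^{-2}$. Case~(ii) therefore
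implies both theorems, with a leading term smaller by a factor of order $\eps^2$.
\end{remark}

\appendix

\section{Proofs of Section~\ref{se:prelim}}\label{ap:prelim}

\begin{proof}[Proof of Proposition~\ref{pr:dual}]
For bounded Borel $g$ and $x\in\Omega$, the function
\[
 z\mapsto\int\psi'\Bigl(\frac{z+g(y)-c(x,y)}{\eps}\Bigr)\,d\nu(y)
\]
is continuous and nondecreasing, and takes values below and above $1$. Where it
equals $1$, the argument of $\psi'$ is at least $t_\psi$ on a set of positive measure,
so the function exceeds $1$ for all larger $z$. Hence it equals $1$ at exactly one
point $Tg(x)$. By concavity in $z$, the function $Tg$ is the $\mu$-a.e.\ unique
maximizer of $\Phi(\cdot,g)$.

By monotonicity, changing $g-c(x,\cdot)$ by at most $t$ in the supremum norm moves this
point by at most $t$. So $Tg$ is bounded and $L$-Lipschitz, and $T$ is nonexpansive.
Define $T'f$ symmetrically. It is bounded and Borel, it is $L$-Lipschitz if $c$ is
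$L$-Lipschitz in $y$, and $T'$ is nonexpansive. Therefore the dual value is the
supremum of the continuous functional $\Phi(f,T'f)$ over $L$-Lipschitz $f$ vanishing at
a fixed point. It is attained, by the Arzel\`a--Ascoli theorem.

Any maximizer satisfies $f=Tg$ and $g=T'f$ almost everywhere. As $T$ and $T'$ ignore
null sets, the version $(Tg,T'f)$ satisfies these identities everywhere, which gives
(i) and (ii). By (i), each of $\xi(x,\cdot)$ and $\xi(\cdot,y)$ takes both a value
$\ge t_\psi$ and a value $\le t_\psi$ on the relevant support. With (ii), this gives (iii).

Finally, integrate Young's inequality $\phi(z)\ge z\xi-\psi(\xi)$ with $z$ the density of
a coupling. This shows that its primal cost is at least $\Phi(f,g)$. Equality holds
for $z=\rho$, which is the density of a coupling by (i).
\end{proof}

\section{Proofs of Section~\ref{se:cost}}\label{ap:cost}

\begin{proof}[Proof of Proposition~\ref{pr:bias}]
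Optimality of $(\widehat f,\widehat g)$ and convexity of $\psi$ give
\[
 0\le\widehat\Phi(\widehat f,\widehat g)-\widehat\Phi(f,g)\le\langle1-\rho,H\rangle
 =\langle\hrho-\rho,H\rangle,
\]
where the equality holds because $H=u\oplus v$ and $\hrho$ is the density of a
coupling. Put
\[
 r_1(x)=\int(1-\rho(x,\cdot))\,d\hQ,\qquad r_2(y)=\int(1-\rho(\cdot,y))\,d\hP,\qquad
 R^2=\|r_1\|^2+\|r_2\|^2 .
\]
Then $\langle1-\rho,H\rangle=\langle r_1,u\rangle+\langle r_2,v\rangle\le R\|H\|$. Given
$X_i$, the variable $r_1(X_i)$ is an average of $n$ independent variables, which are
centered by Proposition~\ref{pr:dual}(i). Hence $\EE\|r_1\|^2=V/n$, and likewise for
$r_2$. Since $\EE[\widehat\Phi(f,g)]=\OT_{\phi,\eps}$, taking expectations in
\eqref{eq:basic} and applying Cauchy--Schwarz gives \eqref{eq:bias}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:V}]
Let $\theta=\theta_p(\alpha)$, $r=\eps^{1/(1+(p-1)\alpha)}$ and $\tau=2Lr/\eps$. Partition
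$\Omega$ into $N\lesssim r^{-\alpha}=\eps^{-\theta}$ Borel sets of diameter at most $r$. If
$x$ lies in such a set $A$, Proposition~\ref{pr:dual} gives
\[
 P(A)\,\psi'(\xi(x,y)-\tau)\le\int_A\rho(\cdot,y)\,dP\le1 .
\]
The plan gives mass $P(A)$ to $A\times\Omega'$, so
$\int\psi'(\xi-\tau)\,\rho\,d(P\otimes Q)\le N$. For $p=1$ we have
$\rho=e^{2L}\psi'(\xi-\tau)$. For $p>1$ we have $\rho\le2^s(\psi'(\xi-\tau)+\tau^s)$ and
$\tau^s=(2L)^s\eps^{-\theta}$. In both cases
$V\le\int\rho^2\,d(P\otimes Q)\lesssim\eps^{-\theta}$.
\end{proof}

\section{Proofs of Section~\ref{se:fast}}\label{ap:fast}

\subsection{Occupied balls}

\begin{lemma}\label{le:balls}
Let $\sigma>0$ and $0<\eta\le\inf_{x\in\Omega}P(\BB_\sigma(x))$. There are deterministic
disjoint balls $B_1,\dots,B_N$ centered in $\Omega$, with $N\le1/\eta$, such that each
$\BB_{3\sigma}(x)$, $x\in\Omega$, contains one of them, and
\[
 \mathcal E:=\bigl\{\min_k\hP(B_k)\ge\eta/2\bigr\}\qquad\text{satisfies}\qquad
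 \PP(\mathcal E^c)\le\frac4{n\eta^2}.
\]
The same holds with $Q$ in place of $P$.
\end{lemma}

\begin{proof}
Take a maximal disjoint family of balls of radius $\sigma$ centered in $\Omega$. Each has
mass at least $\eta$, so $N\le1/\eta$. Any $\BB_\sigma(x)$ meets one of them, which then
lies in $\BB_{3\sigma}(x)$. By Chebyshev's inequality,
$\PP(\hP(B_k)<P(B_k)/2)\le4/(n\eta)$. Now sum over $k$.
\end{proof}

\subsection{The chaining inequality}

\begin{lemma}\label{le:chain}
Let Assumption~\ref{as:P} hold, and suppose that the event $\mathcal E$ of
Lemma~\ref{le:balls} occurs. Let $w\ge0$ be a function on $\Omega\times\Omega'$ and let
$a,b\in(0,1]$. Suppose that for all $y\in\Omega'$ and all $x,x'\in\Omega$ with
$|x-x'|\le7\sigma$,
\[
 \int w(x,\cdot)\,d\hQ\le1,\qquad
 \int\min\{w(x,\cdot),w(x',\cdot)\}\,d\hQ\ge a,\qquad
 \int w(\cdot,y)\,d\hP\ge b .
\]
Then, with $m=\lceil\ell/\sigma\rceil+1$, every $h=u\oplus v$ satisfies
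\[
 \|h\|^2\le\frac{50\,m}{ab\eta}\,\langle w,h^2\rangle .
\]
\end{lemma}

\begin{proof}
Put $G(x)=(\int w(x,\cdot)\,h(x,\cdot)^2\,d\hQ)^{1/2}$ and
$I=\|G\|^2=\langle w,h^2\rangle$. We have $u(x)-u(x')=h(x,y)-h(x',y)$ for every $y$. The
triangle inequality in $L^2$ of the measure $\min\{w(x,\cdot),w(x',\cdot)\}\,\hQ$ thus
gives
\begin{equation}\label{eq:step}
 \sqrt a\,|u(x)-u(x')|\le G(x)+G(x')\qquad\text{if }|x-x'|\le7\sigma .
\end{equation}
Let $x_k$ minimize $G$ among the sample points in $B_k$. As the balls are disjoint
and have $\hP$-mass at least $\eta/2$,
\begin{equation}\label{eq:reps}
 \sum_kG(x_k)^2\le\frac{2I}{\eta}.
\end{equation}

Given arbitrary $x,x'\in\Omega$, choose $m$ points on a curve from $x$ to $x'$, including
its ends, with consecutive distances at most $\sigma$. Replace each by some $x_k$ within
distance $3\sigma$, and erase loops. This connects $x$ to $x'$ through at most $m$
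distinct points $x_k$, in steps of length at most $7\sigma$. Summing \eqref{eq:step}
over the steps and using Cauchy--Schwarz with \eqref{eq:reps}, we get
\[
 \sqrt a\,|u(x)-u(x')|\le G(x)+G(x')+2\sqrt{2mI/\eta}.
\]
Take norms in $L^2(\hP\otimes\hP)$ and recall that $u$ is centered. This gives
$\sqrt{2a}\,\|u\|\le4\sqrt{2mI/\eta}$, that is, $\|u\|^2\le16mI/(a\eta)$. For $v$, the
third and first conditions on $w$ give
\[
 b\,\|v\|^2\le\langle w,v^2\rangle\le2\langle w,h^2\rangle+2\langle w,u^2\rangle\le2I+2\|u\|^2 .
\]
Hence $\|h\|^2=\|u\|^2+\|v\|^2\le(2I+3\|u\|^2)/b\le50mI/(ab\eta)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{th:main}}

In both cases $\sigma$ will be a constant multiple of $\eps$, and we take
$\eta=\lambda\min(\sigma,1)^d$. Then $m/\eta\lesssim\eps^{-d-1}$ and
$\PP(\mathcal E^c)\lesssim\eps^{-2d}/n$. Suppose that on an event
$\mathcal G\subset\mathcal E$ there is a weight $w$ as in Lemma~\ref{le:chain}, with
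deterministic $a$ and $b$, such that pointwise
\begin{equation}\label{eq:curv}
 w\,|H|\lesssim|\hrho-\rho| .
\end{equation}
Since $\psi'$ is nondecreasing, $(\hrho-\rho)H\ge0$. So on $\mathcal G$,
Lemma~\ref{le:chain} and \eqref{eq:basic} give
\[
 ab\,\eps^{d+1}\|H\|^2\lesssim\langle w,H^2\rangle\lesssim\langle\hrho-\rho,H\rangle\le R\,\|H\| .
\]
Divide by $\|H\|$, square, and use $|H|\le4LD$ outside $\mathcal G$. We obtain
\begin{equation}\label{eq:final}
 \EE\|H\|^2\lesssim\frac{\eps^{-2d-2}}{a^2b^2}\,\frac Vn+\PP(\mathcal G^c).
\end{equation}
It remains to choose $w$.

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Take $\sigma=\eps/(56L)$, $\mathcal G=\mathcal E$ and $w=\hrho$. By
Proposition~\ref{pr:dual}(i), the first and third conditions on $w$ hold with $b=1$. If
$|x-x'|\le7\sigma$, then $\hxi(x',\cdot)\ge\hxi(x,\cdot)-\frac14$. Moreover,
$\psi'(t-\frac14)\gtrsim\psi'(t)$ for $t\ge\frac12$, with constant $e^{-1/4}$ or $2^{-s}$.
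Therefore
\[
 \int\min\{\hrho(x,\cdot),\hrho(x',\cdot)\}\,d\hQ
 \gtrsim\int_{\{\hxi(x,\cdot)\ge1/2\}}\hrho(x,\cdot)\,d\hQ\ge1-\psi'(\tfrac12)>0,
\]
and we may take for $a$ a constant depending only on $p$.

To check \eqref{eq:curv}, consider a point where $\hrho>0$. Put $M=1+2LD$ and
$t=|H|/(2M)\in[0,1]$, and note that $\eps\hxi\le M$ by Proposition~\ref{pr:dual}(iii).
Then
\[
 \frac{\rho}{\hrho}=e^{-H/\eps}\notin(e^{-t},e^{t})\quad(p=1),\qquad
 \frac{\rho}{\hrho}=\Bigl(1-\frac{H}{\eps\hxi}\Bigr)_+^{s}\notin\bigl((1-t)^s,(1+t)^s\bigr)\quad(p>1).
\]
In either case $|\rho/\hrho-1|\gtrsim t$, which is \eqref{eq:curv}. Now \eqref{eq:final}
is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Put $\sigma'=\delta\eps/(8L)$ and $\sigma=\sigma'/14$. Let $\mathcal E'$ be the event of
Lemma~\ref{le:balls} for $Q$, with $(\sigma',q_\eps)$ in place of $(\sigma,\eta)$. Take
\[
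 \mathcal G=\mathcal E\cap\mathcal E',\qquad w={\bf 1}_{\{\hxi\,\ge\,t_\psi-7\delta/8\}} .
\]
Then $\PP(\mathcal G^c)\lesssim(\eps^{-2d}+q_\eps^{-2})/n$, and the first condition on $w$
is clear. Moving $x$ by at most $7\sigma$ changes $\hxi$ by at most $\delta/8$, and
moving $y$ by at most $3\sigma'$ changes it by at most $3\delta/4$. So if
$\hxi(x,y)\ge t_\psi$, then $w=1$ on $\overline{\BB}_{7\sigma}(x)\times\BB_{3\sigma'}(y)$. By
Proposition~\ref{pr:dual}(iii), every $x$ and every $y$ belongs to such a pair. On
$\mathcal G$ we may therefore take $a=q_\eps/2$ and $b=\eta/2$.

Where $w=1$, the interval between $\hxi$ and $\xi$ contains a piece of
$[t_\psi-\delta,\infty)$ of length $\min(|H|/\eps,\delta/8)$. Hence
\[
 |\hrho-\rho|\ge\kappa\min(|H|/\eps,\delta/8)\gtrsim|H|,
\]
because $\eps\le1$ and $|H|\le4LD$. This is \eqref{eq:curv}, and \eqref{eq:final} gives
the claim.
\end{proof}

\end{document}
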